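\documentclass{article}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\title{Linear Statistics of Non-Hermitian Matrices\\ with Only Two Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear statistics in the bulk of the circular law for complex matrices with i.i.d.\ entries of finite variance. No further moment and no density is assumed. If the test function averages to zero on every circle about the origin, the statistic converges, without centering or normalization, to the same normal law as for the Ginibre ensemble. The angular part of the Gaussian free field of Rider and Vir\'ag is therefore universal under the moment hypothesis of the circular law itself. The radial part is not: when the fourth moment is infinite, we prove a second central limit theorem for it, on a diverging scale.
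\end{abstract}

\section{Introduction}

The circular law is the law of large numbers for the eigenvalues of a non-Hermitian random matrix, and it requires only two moments. This paper asks how much of the accompanying central limit theorem survives under the same hypothesis.

For an $n\times n$ matrix with eigenvalues $\lambda_j$ and a test function $f$, the \textit{linear statistic} is
\[
S_n[f]=\sum_{j=1}^n f(\lambda_j).
\]
We do not center it. Test functions will be real, smooth and compactly supported in the open unit disc. Our matrices are the following.

\begin{definition}
An \textit{atom} is a complex random variable $\xi$ with $\E\xi=0$, $\E|\xi|^2=1$ and $\E\xi^2=0$. The associated \textit{independent entry matrix} is $M=(n^{-1/2}\xi_{ab})_{1\le a,b\le n}$, where the $\xi_{ab}$ are independent copies of $\xi$.
\end{definition}

Tao and Vu \cite{TV2} proved that $n^{-1}S_n[f]$ converges to the average of $f$ over the disc for every atom. The fluctuations have been understood only under stronger assumptions. For Gaussian atoms, Rider and Vir\'ag \cite{RV} showed that $S_n[f]-\E S_n[f]$ is asymptotically normal with variance $\frac1{4\pi}\int|\nabla f|^2$, so that the noise in the circular law is a Gaussian free field. Rider and Silverstein \cite{RS} treated more general atoms and analytic test functions. Kopel \cite{K} extended the theorem of \cite{RV} to light-tailed atoms which match the Gaussian to four moments, and asked what happens without matching.

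Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES} answered this for atoms with all moments finite. For our test functions their result is that $S_n[f]-\E S_n[f]$ is asymptotically normal, with
\begin{equation}\label{ces}
\begin{split}
\text{limiting variance}&=\frac1{4\pi}\int|\nabla f|^2+\kappa_4\Big(\frac1\pi\int f\Big)^2,\\
\E S_n[f]&=\frac n\pi\int f-\frac{\kappa_4}{\pi}\int (2|z|^2-1)f+o(1),
\end{split}
\end{equation}
where $\kappa_4=\E|\xi|^4-2$. Later developments, such as \cite{CES2,CEK}, keep the assumption of all moments. Under two moments, Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG} found the Gaussian fluctuations of the characteristic polynomial \textit{outside} the disc, where it can be expanded in a power series. We know of no such result inside the spectrum.

Formula \eqref{ces} suggests that the theory ends at four moments. We show that only its radial part does. Call $f$ \textit{angular} if $\int_0^{2\pi}f(\rho e^{i\theta})\,d\theta=0$ for every $\rho$. Each test function is the sum of an angular and a radial one.

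\begin{theorem}\label{main}
Let $\xi$ be any atom and let $f$ be angular. Then $S_n[f]$ converges in distribution to a centered normal random variable with variance
\[
\frac1{4\pi}\int|\nabla f|^2\,d^2z .
\]
\end{theorem}

Joint convergence for several angular functions follows by linearity. To describe the remaining direction, put
\[
\psi_f(x)=\frac1{4\pi}\int\Delta f(z)\log\big(1+|x|^2(1-|z|^2)\big)\,d^2z,
\]
\[
V_n^2=\E\min(|\xi|^4,n^2),\qquad \sigma_n^2=n^2\,\E\,\psi_f(\xi/\sqrt n)^2 .
\]

\begin{theorem}\label{rad}
Let $\xi$ be an atom with $\E|\xi|^4=\infty$, so that $V_n\to\infty$, and let $f$ be any test function. There are constants $c_n$ such that, for all real $\lambda$,
\[
\E\exp\Big(i\lambda\,\frac{S_n[f]-c_n}{V_n}\Big)-\exp\Big(-\frac{\lambda^2\sigma_n^2}{2V_n^2}\Big)\longrightarrow0 .
\]
\end{theorem}

\begin{corollary}\label{cor}
(i) If $\E|\xi|^4=\infty$, $f\ge0$ and $f\not\equiv0$, then $\sigma_n\to\infty$ and $(S_n[f]-c_n)/\sigma_n$ is asymptotically standard normal.

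(ii) If $\Pp(|\xi|>u)\sim c\,u^{-\alpha}$ with $2<\alpha<4$, then $n^{\alpha/4-1}(S_n[f]-c_n)$ is asymptotically centered normal with variance $c\alpha\int_0^\infty\psi_f(u)^2u^{-\alpha-1}du$. This variance vanishes if and only if $f$ is angular.
\end{corollary}

Thus four moments are necessary for the full Gaussian free field. In case (ii) the field $\log|\det(M-z)|$ has radial fluctuations of polynomial size, and the angular part of the free field persists underneath them at order one. The scale $n^{1-\alpha/4}$ was found for Wigner matrices by Benaych-Georges and Maltsev \cite{BM}.

The mechanism is a symmetry. An entry of $M$ of order one changes $\log|\det(M-z)|$ by order one, and there may be almost $n$ such entries, so they cannot be truncated away. However, they are arranged locally like a forest. A matrix supported on a forest is unitarily conjugate to each of its rotations, so its effect should depend on $|z|$ alone. The difficulty is to make this precise to order $o(1)$, and down to the scale of individual singular values.

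The proof has three steps. We first insert a small Gaussian component without changing the tail of the atom. We then integrate this component out exactly, which replaces the determinant by a regularized one. Finally we exploit the symmetry at the regularized level. The first step is a version, for two moments, of the swapping argument of \cite{TV3,K}, with approximate matching as in \cite{EYY}. The second uses the biorthogonal structure of shifted Gaussian matrices \cite{GW,DF} and the method of characteristics, applied to two resolvents as in \cite{CES2}. We use \eqref{ces} only for atoms which are sums of a bounded and a Gaussian variable.

Two natural problems are not treated here: real atoms, and test functions whose support meets the unit circle.

Sections 2, 3 and 4 carry out the three steps in order. The theorems are proved at the end of Section 4.

\section{Inserting a Gaussian Component}

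\subsection{Preliminary Reductions}

Fix $f$, supported in $|z|\le1-2\kappa$, and put $g=\Delta f/4\pi$. If $f$ is angular, so is $g$. Call a family of laws \textit{tame} if $|\xi|^2$ is uniformly integrable over it. Constants in Sections 2 and 3 may depend on $f$, and are uniform over tame families. We write $G$ for a matrix of independent circular Gaussians of variance $1/n$.

For a rectangular matrix $B$ and $\eta>0$, define
\[
T(B)=\eta(B^*B+\eta^2)^{-1},\quad \tilde T(B)=T(B^*),\quad L_\eta(B)=\log\det(B^*B+\eta^2),
\]
and $m=n^{-1}\tr T$. Then $\partial_\eta L_\eta=2nm$, and Girko's formula reads
\[
S_n[f]=\int g(z)L_0(M-z)\,d^2z .
\]
We will use four elementary facts.

\begin{itemize}
\item[(R1)] $\eta T$ increases with $\eta$, and $T/\eta$ decreases.
\item[(R2)] Deleting a row increases $T$. Deleting a row or a column changes $\tr T$ and $\tr\tilde T$ by at most $1/\eta$.
\item[(R3)] If $y$ is row $a$ of $B$ and $B^{(a)}$ consists of the other rows, then
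\[
1/\tilde T(B)_{aa}=\eta+yT(B^{(a)})y^*,\qquad L_\eta(B)=L_\eta(B^{(a)})-\log\big(\eta\,\tilde T(B)_{aa}\big).
\]
The first identity has an analogue for columns.
\item[(R4)] With probability $1-e^{-cn}$, at least $3n/4$ singular values of $M$ are at most $20$.
\end{itemize}

For (R4), note that with this probability at most $n/10$ rows have squared norm above $20$. The other rows have total squared norm at most $20n$.

The next lemma is a variant of the distance lemma of \cite{TV2}.

\begin{lemma}\label{tail}
Let $x$ be a vector of independent copies of an atom, $b$ a fixed vector, $0\le Q\le1$ a fixed matrix, and $\epsilon>0$. Then
\[
\Pp\big(\|Q^{1/2}(x+b)\|^2\le(1-\epsilon)\tr Q\big)\le C_\epsilon e^{-c_\epsilon\tr Q}.
\]
The same holds if one coordinate of $x$ is replaced by a constant.
\end{lemma}

\textbf{Proof:} We may assume $\tr Q$ is large. Choose $K$ so that $\Pp(|\xi|>K)\le\epsilon/16$ and the variance of $\xi$ given $|\xi|\le K$ is at least $1-\epsilon/4$. Condition on the set $J$ of coordinates which are constant or exceed $K$, and on their values. By Chernoff's bound, $\sum_{j\in J}Q_{jj}\le\frac\epsilon4\tr Q$ except with probability $e^{-c\tr Q}$. In that case the conditional mean of the squared norm is at least $(1-\epsilon/2)\tr Q$. The norm is a convex $1$-Lipschitz function of bounded independent variables, so Talagrand's inequality concludes the proof. $\square$

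\subsection{Resolvent Entries and Small Singular Values}

In this subsection $|z|\le1-\kappa$. After rescaling, the results therefore apply on the support of $f$ to matrices whose entries have variance $(1-t)/n$, for $t\le\kappa$.

\begin{lemma}\label{apriori}
Let $1/n\le\eta\le1$.

(i) For $M-z$ we have $\Pp(m\le c)\le Ce^{-cn\eta}$.

(ii) Let $B$ be $M-z$, possibly with one row deleted or one entry replaced by a constant. Every diagonal entry of $T(B)$ and $\tilde T(B)$ has $p$-th moment at most $C_p$.
\end{lemma}

\textbf{Proof:} Put $\epsilon=\kappa/4$ and $K=4^{1/\epsilon}$, and let $\mu>0$ be small. We claim that $\mathcal E=\{\mu/2\le m\le\mu\}$ has probability at most $Ce^{-cn\eta}$. This implies (i). Indeed, (R4) gives $m>\mu$ at scales in $[1/2,1]$, and halving $\eta$ at most halves $m$, so it suffices to sum the claim over the scales $\eta,2\eta,4\eta,\dots$.

We may assume $k=\lfloor\epsilon\mu n\eta/4\rfloor$ is large. Let $T^S$ be the matrix $T$ after the rows in $S=\{1,\dots,k\}$ are deleted. Let $x_a$ be row $a$ of $M$. By (R2) and (R3), for $a\in S$,
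\begin{equation}\label{low}
1/\tilde T_{aa}\le1+\Big(\sqrt{x_aT^Sx_a^*}+|z|\sqrt{T^S_{aa}}\Big)^2 .
\end{equation}

Apply the column form of (R3) to $T^S_{aa}$. On $\mathcal E$, the matrix in the resulting quadratic form has trace at least $(1-\epsilon)nm$. By Lemma \ref{tail}, outside an event of probability $Cke^{-cn\eta}$, we have on $\mathcal E$ that $T^S_{aa}\le(1-\epsilon)^{-2}/m$ for all $a\in S$.

The rows $x_a$, $a\in S$, are independent of each other and of $T^S$. By Markov's inequality, outside an event of probability $2^kK^{-\epsilon k}=2^{-k}$, all but $\epsilon k$ of them satisfy $x_aT^Sx_a^*\le Kn^{-1}\tr T^S$. On $\mathcal E$ this is at most $2K\mu$. For these indices \eqref{low} gives
\[
m/\tilde T_{aa}\le\mu+\Big(\sqrt{2K}\,\mu+\frac{1-\kappa}{1-\epsilon}\Big)^2\le1-\kappa .
\]

On the other hand, $m$ is the average of all the $\tilde T_{aa}$, so at least $\kappa n$ indices violate this inequality. Both $\mathcal E$ and the law of $M$ are invariant under relabeling the indices. Hence, given $\mathcal E$, the set $S$ contains at least $\kappa k/2>\epsilon k$ violating indices with probability at least $1/2$. This proves the claim.

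For (ii), combine (i), (R2), (R3) and Lemma \ref{tail}. A diagonal entry at scale $\lambda\eta\le1$ exceeds $C$ with probability at most $Ce^{-c\lambda}$. By (R1), the same entry at scale $\eta$ exceeds $C\lambda$ with at most this probability. It never exceeds $1/\eta$. $\square$

\begin{lemma}\label{small}
For $0<\delta\le1$ and $\eta=\delta/n$,
\begin{equation}\label{smallm}
\E\,m\le C\delta^{-1}(\delta^{1/4}+n^{-1/8}).
\end{equation}
If the atom has an independent circular Gaussian component of variance at least $t/2$, the term $n^{-1/8}$ may be dropped, with $C$ depending on $t$. For every fixed atom and $0<\epsilon\le1$,
\begin{equation}\label{smallL}
\limsup_{n\to\infty}\E\min\Big(1,\int|g|\,(L_{\epsilon/n}-L_0)(M-z)\,d^2z\Big)\le C\epsilon^{1/4}.
\end{equation}
\end{lemma}

\textbf{Proof:} Let $B=M-z$, with row $a$ equal to $y$, and let $w$ be a unit vector in the kernel of $B^{(a)}$, chosen independently of $y$. Since $T(B^{(a)})\ge ww^*/\eta$, Lemma \ref{apriori} at scale $1/n$ shows that $\max|w_b|\le n^{-1/4}$ with probability $1-O(1/n)$. The Kolmogorov--Rogozin inequality, applied to the real part of $yw$, then gives
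\[
\Pp\big(\sqrt n|yw|\le\sqrt\delta\big)\le C(\sqrt\delta+n^{-1/4}).
\]
With a Gaussian component, the last term is unnecessary. Off this event, (R3) gives $\tilde T_{aa}\le1$. On it, use $\tilde T_{aa}(\delta/n)\le\delta^{-1}\tilde T_{aa}(1/n)$ and Cauchy--Schwarz. This proves \eqref{smallm}.

By \cite[Theorem 2.1]{TV1}, which needs only a finite nonzero variance, there is a $D$ such that the least singular value of $M-z$ exceeds $n^{-D+1}$ with probability $1-O(n^{-10})$, uniformly in $z$. When it does, $L_{n^{-D}}-L_0\le1/n$. The other values of $z$ have expected area $O(n^{-10})$. They are negligible, because on the likely event $\|M\|\le n$ the function $L_{n^{-D}}-L_0$ has norm $O(n\log n)$ in $L^2$ of the disc. Finally, integrating \eqref{smallm} gives $\E(L_{\epsilon/n}-L_{n^{-D}})\le C\epsilon^{1/4}+o(1)$. $\square$

\subsection{Swapping with a Common Tail}

\begin{proposition}\label{swap}
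Let $\nu$ be the law of an atom. For small $t>0$ there is a law $\nu_t$, equal to $\nu$ outside a compact set, with the following properties. Let $A$ have independent entries of law $\nu_t$ divided by $\sqrt n$. Then
\[
Y=A+\sqrt t\,G
\]
is an independent entry matrix. The difference between the characteristic functions of $S_n[f]$ for $M$ and for $Y$ tends to zero

(a) at each fixed argument, as $n\to\infty$ and then $t\to0$;

(b) along any arguments $\lambda_n\to0$, for fixed $t$.
\end{proposition}

\textbf{Proof:} Let $\nu^0$ be the restriction of $\nu$ to a disc so large that $\nu^0$ is not supported on a line. For small $t_0$, there is a finitely supported positive measure $\nu^1$ with
\[
\int p\,d\nu^1=\int p\,d\nu^0-t_0\,\partial\bar\partial p(0)
\]
for all polynomials $p$ on $\mathbb R^2$ of degree at most three.

Indeed, any mass, mean, positive definite covariance and third moments can be realized. After centering, write the third moment tensor as $\sum v_j^{\otimes3}$. Place masses $\frac43R^{-3}$ at $Rv_j$ and $\frac83R^{-3}$ at $-Rv_j/2$. These have mean zero, the right third moments, and second moments $O(1/R)$. For large $R$, a symmetric measure supplies the remaining mass and covariance.

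Put $\sigma=(\nu^1-\nu^0)/t_0$ and $\nu_t=\nu+t\sigma$, for $t\le t_0$. Let $\nu'$ be the convolution of $\nu_t$ with the circular Gaussian of variance $t$. The laws $\nu'$ are laws of atoms, and together with their mixtures with $\nu$ they form a tame family.

Suppose the derivatives of $\varphi$ of orders one to four are bounded by $1$. Taylor expansion in the Gaussian variable gives
\[
\int\varphi\Big(\frac x{\sqrt n}\Big)d(\nu'-\nu)
=t\int\varphi\Big(\frac x{\sqrt n}\Big)d\sigma+\frac tn\int(\partial\bar\partial\varphi)\Big(\frac x{\sqrt n}\Big)d\nu_t+O\Big(\frac t{n^2}\Big).
\]
The first term is $-\frac tn\partial\bar\partial\varphi(0)+O(t/n^2)$, by the choice of $\sigma$. The second is $\frac tn\partial\bar\partial\varphi(0)+O(t/n^2)$, since $\nu_t$ has mean zero and bounded variance. The left side is thus $O(t/n^2)$.

Now let $X$ be an independent entry matrix with atom law $(1-\theta)\nu+\theta\nu'$. Put $F=\int gL_{\epsilon/n}(X-z)\,d^2z$ and $\varphi_{ab}(x)=\E[e^{i\lambda F}\mid X_{ab}=x]$. Write $B=X-z$. By (R3), the dependence of $L_\eta$ on $x$ is through $\log q$, where $q(x)=\eta+yT(B^{(a)})y^*$. This $q$ is quadratic, with
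\[
|\nabla q|\le2\sqrt{q\,T(B^{(a)})_{bb}},\qquad\|\nabla^2q\|\le2\,T(B^{(a)})_{bb}.
\]
Consequently $|\nabla_x^jL_\eta|\le C_j\big(T(B^{(a)})_{bb}\,\tilde T(B)_{aa}\big)^{j/2}$. By Lemma \ref{apriori} and (R1), all moments of this bound are at most constants depending on $\epsilon$, uniformly in $x$. For bounded $\lambda$, the first four derivatives of $\varphi_{ab}$ are therefore at most $C_\epsilon|\lambda|$, and
\[
\Big|\frac d{d\theta}\E e^{i\lambda F}\Big|=\Big|\sum_{a,b}\int\varphi_{ab}\Big(\frac x{\sqrt n}\Big)d(\nu'-\nu)\Big|\le C_\epsilon|\lambda|t .
\]
By \eqref{smallL}, the two characteristic functions differ by at most $C\epsilon^{1/4}+C_\epsilon|\lambda|t+o(1)$. Both assertions follow by sending $\epsilon\to0$ last. $\square$

\section{Integrating Out the Gaussian Component}

Fix a small $t$; constants may now depend on it. For $s\le t/2$, split the Gaussian component:
\[
Y=B+\sqrt s\,G',\qquad B=A+\sqrt{t-s}\,G,
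\]
and define
\[
\cL(z)=\max_{\eta\ge0}\big(L_\eta(B-z)-n\eta^2/s\big).
\]

\begin{proposition}\label{smooth}
For small $s$, the linear statistic of $Y$ satisfies
\[
S_n[f]=\int g(z)\cL(z)\,d^2z+c_n+\mathcal R_n+o_{\Pp}(1),\qquad\limsup_{n\to\infty}\E\,\mathcal R_n^2\le Cs^c .
\]
The constants $c_n$ vanish if $f$ is angular.
\end{proposition}

Here $\mathcal R_n=S_n[f]-\E[S_n[f]\mid B]$. We will compute the conditional mean first, and then bound the conditional variance.

We need one classical result \cite{DS} (see also \cite{BC}), valid under finite variance. The empirical singular value distribution of $B-z$ converges almost surely to a law depending only on $|z|$ and $s$. The limit $m_\infty$ of $m$ is the unique positive solution of
\begin{equation}\label{mde}
m_\infty=\frac{y}{y^2+|z|^2},\qquad y=\eta+(1-s)m_\infty .
\end{equation}
The convergence is locally uniform in $z$, since singular values are Lipschitz in $z$. The equation $m_\infty=\eta/s$ has exactly one solution, at which
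\begin{equation}\label{sol}
\eta=s\sqrt{1-|z|^2},\qquad m_\infty=y=\sqrt{1-|z|^2}.
\end{equation}

\subsection{The Expected Log-Determinant}

Let $\Sigma=\mathrm{diag}(\sigma_j)$ and $a_j=\sigma_j^2$. Add to $\Sigma$ independent circular Gaussian entries of variance $1/\beta$, and call the result $X$. Put $\Psi=\E L_0(X)$. By unitary invariance, $\Psi$ is unchanged if $\Sigma$ is replaced by any matrix with the same singular values.

Let $w$ be a unit vector annihilated by all rows of $X$ other than the row $y$ of index $i$. Then $(X^{-1})_{ii}=w_i/(yw)$, and given $w$, the denominator is Gaussian with mean $\sigma_iw_i$ and variance $1/\beta$. Hence
\begin{equation}\label{gamma}
\gamma_i:=\sigma_i\frac{\partial\Psi}{\partial a_i}=\E(X^{-1})_{ii}=\E\,\frac{1-e^{-\beta a_i|w_i|^2}}{\sigma_i}\le\min\Big(\frac1{\sigma_i},\sqrt\beta\,\E|w_i|\Big).
\end{equation}

\begin{lemma}\label{laplace}
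Let $\phi(x)=\sum_j\log(a_j+x)-\beta x$, and let $x_*$ be its maximizer on $[0,\infty)$. If $\beta x_*\ge cn$, then
\[
\frac{\partial\Psi}{\partial a_i}=\frac{1+O(1/n)}{a_i+x_*}.
\]
\end{lemma}

\textbf{Proof:} By continuity, take the $a_j$ distinct and positive. Let $p(a,\cdot)$ be the density of $|\sqrt a+\zeta|^2$, for $\zeta$ circular Gaussian of variance $1/\beta$. On polynomials this kernel acts as $\mathcal T=e^{D/\beta}$, where $D=\partial_y\,y\,\partial_y$ is the radial form of $\partial\bar\partial$.

The squared singular values of $X$ have joint density proportional to $\prod_{j<k}(y_k-y_j)\det[p(a_i,y_j)]$ \cite{GW,DF}. Their one-point function is therefore $\sum_ip(a_i,y)Q_i(y)$, where $Q_i=\mathcal T^{-1}\ell_i$ and the $\ell_i$ are the Lagrange polynomials for the nodes $a_j$. Thus
\[
\Psi=\sum_i\mathcal T[Q_i\log](a_i).
\]
We differentiate in $1/\beta$, using $D(Q\log)=(DQ)\log+2Q'+Q(0)\delta_0$. The terms $(DQ_i)\log$ cancel against the derivative of $Q_i$. The terms $2Q_i'$ sum to the trace of $2\mathcal T\partial_y\mathcal T^{-1}$ on polynomials of degree less than $n$, which is zero. What remains is $\sum_ip(a_i,0)Q_i(0)$.

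Now $p(a,0)=\beta e^{-\beta a}$, and $Q_i(0)=\beta\int_0^\infty\ell_i(-x)e^{-\beta x}dx$, as one checks on monomials. By the residue theorem,
\[
\partial_\beta\Psi=-\int_0^\infty dx\oint\frac{dy}{2\pi i}\,\frac{e^{\phi(x)-\phi(y)}}{x-y},
\]
where the contour lies in the left half plane and surrounds the $-a_j$. Differentiating in $a_i$ cancels the denominator:
\[
\partial_\beta\partial_{a_i}\Psi=\int_0^\infty\frac{e^{\phi(x)}}{x+a_i}\,dx\cdot\frac1{2\pi i}\int_{x_*+i\mathbb R}\frac{e^{-\phi(y)}}{y+a_i}\,dy .
\]

Put $p_j=x_*/(x_*+a_j)\in(0,1]$ and $b=\sum p_j^2$. Since $\sum p_j=\beta x_*\ge cn$, a positive fraction of the $p_j$ are bounded below, and $b\ge c^2n$. Substituting $x=x_*(1+u)$ and $y=x_*(1+iu)$, the product becomes
\[
\frac{p_i^2}{2\pi}\int_{-1}^\infty\frac{\prod_j(1+p_ju)e^{-p_ju}}{1+p_iu}\,du\;\int_{\mathbb R}\frac{\prod_j(1+ip_ju)^{-1}e^{ip_ju}}{1+ip_iu}\,du .
\]
The integrands are bounded by $Ce^{-cn\min(u^2,|u|)}$ and $(1+cu^2)^{-cn}$ respectively. By Laplace's method each integral equals $\sqrt{2\pi/b}\,(1+O(1/n))$, since the terms of relative order $n^{-1/2}$ are odd in $u$. Therefore
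\[
\partial_\beta\partial_{a_i}\Psi=(1+O(1/n))\frac{p_i^2}b=(1+O(1/n))\,\partial_\beta\frac1{a_i+x_*}.
\]
The hypothesis persists as $\beta$ decreases. By \eqref{gamma}, $\partial_{a_i}\Psi\le\beta$, so both sides of the lemma vanish as $\beta\to0$. Integrating in $\beta$ finishes the proof. $\square$

Take $\beta=n/s$, and let the $a_j$ be the ordered squared singular values of $B-z$, so that $\cL(z)=\max\phi$. Let $a_j^0$ be the quantiles of their limit law. Since $n^{-1}\sum a_j$ is bounded in probability,
\[
\frac1n\sum_j\big|\log(1+a_j)-\log(1+a_j^0)\big|\to0
\]
in probability, uniformly in $z$. By \eqref{sol}, $x_*$ is then bounded below on the whole segment from $a$ to $a^0$.

We have $\partial_{a_i}\max\phi=1/(a_i+x_*)$. So on this segment Lemma \ref{laplace} gives $|\partial_{a_i}(\Psi-\max\phi)|\le C/(n(1+a_i))$. It follows that $\Psi-\max\phi$ differs by $o_{\Pp}(1)$ from its value at $a^0$, which is a deterministic function of $n$ and $|z|$. Integrating against $g$,
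\begin{equation}\label{condmean}
\E[S_n[f]\mid B]=\int g\,\cL\,d^2z+c_n+o_{\Pp}(1),
\end{equation}
with $c_n=0$ when $f$ is angular.

\subsection{Overlaps of Singular Vectors}

Let $W_\theta$ be a complex matrix Brownian motion, with $W_1$ distributed as $G$. For a square matrix $X$, we use the Hermitization
\begin{equation}\label{herm}
\cH=\begin{pmatrix}\eta&X\\-X^*&\eta\end{pmatrix},\qquad
\cG=\cH^{-1}=\begin{pmatrix}\tilde T&-R^*\\R&T\end{pmatrix},
\end{equation}
where $R=(X^*X+\eta^2)^{-1}X^*$. It satisfies $\det\cH=e^{L_\eta}$, $\|\cG\|\le1/\eta$ and $\eta\,\cG^*\cG=\mathrm{diag}(\tilde T,T)$.

Fix $\tau\in[t/2,t]$. Let $\Pi(z)$ and $\tilde\Pi(z)$ project onto the right and left singular vectors of $A+W_\tau-z$ with singular value at most $\eta$, and put
\[
\cO=\tr\Pi(z)\Pi(z')+\tr\tilde\Pi(z)\tilde\Pi(z').
\]
Trivially $\cO\le4n\eta\,m$. We need to gain a small power of $\eta$.

\begin{lemma}\label{overlap}
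Let $|z|,|z'|\le1-2\kappa$, $1/n\le\eta\le c$ and $|z-z'|\ge\eta^{1/400}$. Then
\[
\Pp(\cO>Cn\eta^{1.1})\le Cn^{-1/10}.
\]
\end{lemma}

\textbf{Proof:} Suppose that $\eta\ge n^{-3/5}$ and $|z-z'|\ge\delta:=\eta^{1/200}$. We will show that $\cO\le Cn\eta^2\delta^{-2}$ with the stated probability. This suffices, since $\cO$ increases with $\eta$ and the bound at $\eta=n^{-3/5}$ covers all smaller scales.

Define $\omega$ by $\omega-\tau m_0=\eta$, where $m_0$ is $m$ for $A-z$ at scale $\omega$. The solution is unique by (R1). By Lemma \ref{apriori}(i), applied at a small fixed scale, we have $c\le\omega\le2$ and $c\le m_0\le C$ with probability $1-Ce^{-cn}$. Condition on an $A$ for which this and (R4) hold, at both $z$ and $z'$.

Let $\cG_\theta$ and $m_\theta$ correspond to $A+W_\theta-z$ at scale $\eta_\theta$, where $\eta_0=\omega$ and $\dot\eta_\theta=-m_\theta$. Primes will refer to $z'$. Write $d\mathcal W$ for the noise in $\cH$, and $\langle\cdot\rangle=n^{-1}\tr$. For any block matrix $Q$,
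\[
d\mathcal W\,Q\,d\mathcal W=-\mathrm{diag}(\langle Q_{22}\rangle,\langle Q_{11}\rangle)\,d\theta .
\]
The motion of $\eta_\theta$ therefore cancels the It\^o term, and $d\cG=-\cG\,d\mathcal W\,\cG$.

In particular $m_\theta$ is a local martingale, with quadratic variation rate at most $Cm_\theta/(n^2\eta_\theta^3)$. Put $\bar\eta_\theta=\eta+(\tau-\theta)m_0$, and stop when $|\eta_\theta-\bar\eta_\theta|=\eta/2$ or $m_\theta=2m_0$. The stopped process satisfies $\E|m_\theta-m_0|^2\le C(n\bar\eta_\theta)^{-2}$, and thus
\[
\E\int_0^\tau|m_\theta-m_0|\,d\theta\le Cn^{-1}\log n .
\]
By the inequalities of Markov and Doob, we stop before time $\tau$ with probability at most $n^{-1/3}$. Stop the primed process in the same way.

Let $E_1,E_2$ be the two block projections, and set
\[
N_{ij}=\langle E_i\cG E_j\cG'^*\rangle,\qquad\cN=\begin{pmatrix}N_{12}&N_{11}\\N_{22}&N_{21}\end{pmatrix}.
\]
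Then $N_{11}=\langle\tilde T\tilde T'\rangle\ge0$, $N_{22}=\langle TT'\rangle\ge0$ and $N_{21}=\overline{N_{12}}$. It\^o's formula gives
\[
d\cN=\cN^2\,d\theta+d\mathcal M,
\]
with $\mathcal M$ a local martingale. Since $\|\cG E_j\cG'^*\|_{\HS}^2=nN_{jj}/(\eta_\theta\eta'_\theta)$, the quadratic variation rate of $\mathcal M$ is at most $C\|\cN\|n^{-2}(\eta+\tau-\theta)^{-4}$.

The largest eigenvalue of the Hermitian part of $\tau\cN_0$ is
\[
\frac\tau2\mathrm{Re}\langle\cG_0\cG_0'^*\rangle=\frac{\tau m_0}{2\omega}+\frac{\tau m_0'}{2\omega'}-\frac\tau{4n}\|\cG_0-\cG_0'\|_{\HS}^2\le1-c\delta^2 .
\]
For the inequality, note first that $\tau m_0<\omega$. Next, $\cG_0-\cG_0'=\cG_0(\cH_0'-\cH_0)\cG_0'$, and the middle factor is a unitary matrix times a number at least $|z-z'|$. By (R4), half of the singular values of this product are at least $c\delta$.

Consequently $J_\theta=1-\theta\cN_0$ satisfies $\|J_\theta^{-1}\|\le C\delta^{-2}$ for $\theta\le\tau$. The difference $\mathcal D=\cN-\cN_0J^{-1}$ starts at zero and obeys
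\[
d(J\mathcal DJ)=J\mathcal D^2J\,d\theta+J\,d\mathcal M\,J .
\]
Stop also when $\|\mathcal D\|=\delta^5$. Until then $\|\cN\|\le C\delta^{-2}$, so the martingale term stays below $\delta^{10}$ except with probability $C\delta^{-22}n^{-2}\eta^{-3}\le Cn^{-1/10}$. When it does, $\|\mathcal D\|\le C\delta^6<\delta^5$, and this last stopping does not occur.

We reach time $\tau$ with $\|\cN\|\le C\delta^{-2}$ and $\eta_\tau,\eta_\tau'\in[\eta/2,3\eta/2]$. Since $\Pi\le C\eta T$ and $\tilde\Pi\le C\eta\tilde T$, we obtain $\cO\le Cn\eta^2(N_{11}+N_{22})\le Cn\eta^2\delta^{-2}$. $\square$

\subsection{The Conditional Variance: Proof of Proposition \ref{smooth}}

Realize $Y=A+W_t$, and put $B_r=A+W_{t-r}$, so that $B=B_s$. Let $u_i,v_i$ be the left and right singular vectors of $B_r-z$, and let $\gamma_i$ be as in \eqref{gamma}, with $\beta=n/r$. By unitary invariance,
\[
R_r(z):=\E[(Y-z)^{-1}\mid B_r]=\sum_i\gamma_i\,v_iu_i^* .
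\]
It\^o's isometry for the martingale $\E[S_n[f]\mid B_r]$ gives
\[
\E\,\mathcal R_n^2=2\int_0^s\mathcal V(r)\,dr,\qquad\mathcal V(r)=\frac1n\E\Big\|\int g(z)R_r(z)\,d^2z\Big\|_{\HS}^2 .
\]

We first claim that $\gamma_i\le\Gamma/r$ for all $i$, where $\Gamma=\Gamma(r,z)$ has bounded moments of every order. In the notation of \eqref{gamma}, let $X^\circ$ be $X$ with row and column $i$ removed. Then $|w_i|^{-2}=1+\|(X^\circ)^{-1}\zeta\|^2$, where $\zeta$ is a centered Gaussian vector independent of $X^\circ$. By convexity,
\[
\E|w_i|\le\E\min\big(1,C\sqrt\beta\,/\|(X^\circ)^{-1}\|_{\HS}\big).
\]
Let $K$ be the least integer $k\le n$ for which $Y-z$ has $k\,m\ge3$ at scale $k/n$, with $K=n$ if there is none. By Lemma \ref{apriori}(i), $K$ has exponential tails. Given $B_r$, the matrices $X$ and $Y-z$ have the same singular value law. At a scale $k/n$ with $km\ge3$, (R2) gives $\|(X^\circ)^{-1}\|_{\HS}\ge n/k$. Hence $\E|w_i|\le C\sqrt\beta\,\E[K\mid B_r]/n$, and the claim holds with $\Gamma=C\,\E[K\mid B_r]$.

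Now fix $\eta\in[1/n,c]$ and split $R_r=R^>+R^\le$, according to whether $\sigma_i>\eta$. Using $\gamma_i\le1/\sigma_i$ and Lemma \ref{apriori},
\[
n^{-1}\E\|R^>\|_{\HS}^2\le2\,\E\,m/\eta\le C/\eta .
\]
For the other part,
\[
|\tr R^\le(z)R^\le(z')^*|\le\Gamma(r,z)\Gamma(r,z')\,r^{-2}\,\cO .
\]
Put $e=1/200$. Apply Lemma \ref{overlap} when $|z-z'|\ge\eta^{e/2}$. On its exceptional event, and for closer pairs, use $\cO\le4n\eta m$ and H\"older's inequality. After integrating in $z$ and $z'$,
\[
\mathcal V(r)\le C/\eta+C\eta^{1+e}/r^2 .
\]
The choice $\eta=r^{2/(2+e)}$ is allowed for $r\ge r_0=n^{-1-e/2}$, and gives $\int_{r_0}^s\mathcal V\le Cs^{e/(2+e)}$.

For $r\le r_0$, use $\gamma_i^2\le\min(\sigma_i^{-2},n/r)$. With $\eta=\sqrt{r/n}$, Lemma \ref{small} gives
\[
\mathcal V(r)\le C\sup_z\E\,m/\eta\le Cn(nr)^{-7/8}.
\]
The integral over $(0,r_0)$ is thus $O((nr_0)^{1/8})=o(1)$. Together with \eqref{condmean}, this proves the proposition. $\square$

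\section{The Regularized Statistic}

\subsection{Preliminary Calculations}

From now on $s$ is fixed, and $\eta$ ranges over a compact subset of $(0,\infty)$. Constants may depend on both. The entries of $B$ are copies of a variable $x$ with $\E x=\E x^2=0$ and $\E|x|^2=(1-s)/n$. The law of $\sqrt n\,x$ is fixed, so
\[
\delta_n:=n\,\E\min(|x|^4,1)\longrightarrow0 .
\]
To allow an induction, we let $B$ have any size $N\le n$, keeping the same entries and the definition $m=n^{-1}\tr T$.

Fix an index $a$. A superscript $\circ$ will refer to the minor without row and column $a$; thus $\E^\circ$ and $\Var^\circ$ are conditional on this minor. Let $(x_b)$ and $(\tilde x_b)$ be the off-diagonal parts of the removed row and column. The Schur complement formula for \eqref{herm} gives, for $B-z$,
\begin{equation}\label{schur}
L_\eta=L_\eta^\circ+\Lambda,\qquad T_{aa}=ue^{-\Lambda},\qquad\tilde T_{aa}=\tilde ue^{-\Lambda},
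\end{equation}
where $\Lambda=\Lambda(u,\tilde u,w)=\log(u\tilde u+|z-w|^2)$ and
\[
u=\eta+xT^\circ x^*,\qquad\tilde u=\eta+\tilde x^*\tilde T^\circ\tilde x,\qquad w=B_{aa}-xR^\circ\tilde x .
\]
On $u,\tilde u\ge\eta$, the function $\Lambda$ has bounded derivatives of orders one to three. It is also Lipschitz in $(\log u,\log\tilde u,w)$.

Separate the diagonal parts of the two quadratic forms:
\[
u_0=\eta+\sum_b|x_b|^2T^\circ_{bb},\qquad\tilde u_0=\eta+\sum_b|\tilde x_b|^2\tilde T^\circ_{bb},\qquad Z=(u-u_0,\tilde u-\tilde u_0,w).
\]
Write $\Lambda_0=\Lambda(u_0,\tilde u_0,0)$ and $\bar u=\eta+(1-s)m^\circ$. The following hold uniformly in the minor:
\begin{equation}\label{basic}
\begin{gathered}
n|Z|^2\text{ is uniformly integrable under }\E^\circ,\\
\E^\circ\big(|u_0-\bar u|+|\tilde u_0-\bar u|\big)\to0 .
\end{gathered}
\end{equation}
To see this, split $\sqrt n\,x$ into a bounded centered part and a centered part small in $L^2$. The quadratic forms in $Z$ have no diagonal terms, and their coefficient matrices have Hilbert--Schmidt norm $O(\sqrt n)$. So the bounded parts contribute $O(n^{-1/2})$ in $L^4$, and the rest is a small multiple of $n^{-1/2}$ in $L^2$. The second statement is the law of large numbers with bounded weights. Since $\log(1+y)\le\sqrt y$, it implies that $\log u$, $\log u_0$ and their companions are within $o(1)$ of $\log\bar u$ in $L^2$.

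Finally, the sets $\{B_{ab},B_{ba}:b\le a\}$ are independent as $a$ varies. The Efron--Stein inequality therefore implies
\begin{equation}\label{es}
\Var F\le\sum_a\E\,\Var^\circ F .
\end{equation}

\subsection{Rotating the Spectral Parameter}

In this subsection $|z|=|z'|\le1$, and primes refer to $z'$. All estimates are uniform in $z$, $z'$, $\eta$ and $N$. We compare the means first.

\begin{lemma}\label{mean}
We have $\E L_\eta-\E L_\eta'\to0$ and $\|\tr T-\E\tr T'\|_{L^2}=o(\sqrt n)$.
\end{lemma}

\textbf{Proof:} Change the shift from $z$ to $z'$ one diagonal entry at a time. Formulas \eqref{schur} and \eqref{basic} hold for any diagonal shift of the minor. It suffices to show that $\E^\circ\Lambda$ depends on $\arg z$ only through an error $o(1/n)$.

Put $\chi=1/(u\tilde u+|z|^2)$. Expanding in $w$,
\[
\Lambda=-\log\chi+(\chi-|z|^2\chi^2)|w|^2-2\,\mathrm{Re}(\bar z\chi w)-\mathrm{Re}(\bar z^2\chi^2w^2)+O(\min(|w|^2,|w|^3)).
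\]
By \eqref{basic}, the error has expectation $o(1/n)$. Also $\E^\circ w^2=0$, while $\chi$ is bounded and close to a constant in probability, so $\E^\circ\chi^2w^2=o(1/n)$.

It remains to treat $\E^\circ\chi w=-\E^\circ\chi\,xR^\circ\tilde x$. Put $p=\eta/u$ and $\tilde p=\eta/\tilde u$. These depend only on the row and the column respectively, and have variance $o(1)$. The function $\chi=p\tilde p/(\eta^2+|z|^2p\tilde p)$ is smooth on $[0,1]^2$. It therefore has an expansion
\[
\chi=\sum_{j,k}c_{jk}e^{i\pi jp}e^{i\pi k\tilde p},\qquad\sum_{j,k}|jk\,c_{jk}|\le C .
\]
The $x_b$ are centered and orthogonal, so Bessel's inequality gives
\[
\|\E^\circ x\,e^{i\pi jp}\|^2\le n^{-1}\Var^\circ(e^{i\pi jp})=j^2\,o(1/n).
\]
The same holds for the column. By independence and $\|R^\circ\|\le1/\eta$, we get $\E^\circ\chi w=o(1/n)$. This proves the first assertion.

We have $\partial_\eta L_\eta=2\tr T$ and $|\partial_\eta^2L_\eta|\le Cn$. Interpolating between $L_\eta$ and its second derivative gives $\E\tr T-\E\tr T'=o(\sqrt n)$. Next, \eqref{basic} and \eqref{es} give $\Var L_\eta=o(n)$. By interlacing, changing one row changes $\partial^2_\eta L_\eta$ by $O(1)$, so this derivative has variance $O(n)$. The same interpolation, now in $L^2$, gives $\Var\tr T=o(n)$. $\square$

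An individual entry $T_{aa}$ may fluctuate by much more than $n^{-1/2}$. The next lemma shows that the excess fluctuation is the same at $z$ and at $z'$.

\begin{lemma}\label{rigid}
Let $d_b=|\log T_{bb}-\log T'_{bb}|+|\log\tilde T_{bb}-\log\tilde T'_{bb}|$. Then
\[
\E d_b^2\le C/n,\qquad\E\,\Var^\circ(\Lambda_0-\Lambda_0')\le C\delta_n/n .
\]
\end{lemma}

\textbf{Proof:} Let $D_N=\E d_1^2$ at size $N$, with $D_0=0$. Put $U=\log(u_0/u_0')$ and $\tilde U=\log(\tilde u_0/\tilde u_0')$. At $w=0$, the formulas \eqref{schur} involve $z$ only through $|z|$. Hence
\[
d_a\le C(|U|+|\tilde U|+|Z|+|Z'|).
\]
A ratio of positive sums lies between the least and the greatest ratio of their terms. Grouping $\eta$ with the small entries, we find
\[
|U|\le C\Big|\sum_{b:\,|x_b|\le1}|x_b|^2(T^\circ_{bb}-T^{\circ\prime}_{bb})\Big|+\max_{b:\,|x_b|>1}d_b^\circ .
\]
The sum has conditional mean at most $|m^\circ-m^{\circ\prime}|$ in modulus. Its conditional variance, and the second moment of the maximum, are at most $C\delta_nn^{-1}\sum_b(d_b^\circ)^2$. By Lemma \ref{mean},
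\begin{equation}\label{U}
\E U^2+\E\tilde U^2\le C/n+C\delta_nD_{N-1}.
\end{equation}
Thus $D_N\le C/n+C\delta_nD_{N-1}$. Since $\delta_n\to0$, induction gives $D_N\le2C/n$.

For the second bound, apply Efron--Stein to the entries of the row and column. Setting $x_b$ to zero decreases $\Lambda_0$ by
\begin{equation}\label{incr}
\log(1+|x_b|^2q_b),\qquad q_b=\frac{T^\circ_{bb}\,\tilde u_0}{u_0^{(b)}\tilde u_0+|z|^2}\le\eta^{-2}.
\end{equation}
Here $u_0^{(b)}$ is $u_0$ without its $b$-th term, so $q_b$ is independent of $x_b$. For $0<q,q'\le C$,
\begin{equation}\label{lip}
\big|\log(1+|x|^2q)-\log(1+|x|^2q')\big|\le C\min(|x|^2,1)\,|\log q-\log q'| .
\end{equation}
The proof of \eqref{U} is unaffected by omitting one term, so $\E|\log q_b-\log q_b'|^2\le C/n$. Square \eqref{lip} and sum over $b$, and do the same for the column. $\square$

We can now remove the maximum from $\cL$. Take $N=n$, and define a deterministic $\eta_n=\eta_n(|z|)$ by
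\[
\E\tr T(B-|z|)=n\eta_n/s\quad\text{at scale }\eta_n .
\]
By \eqref{sol}, $\eta_n\to s\sqrt{1-|z|^2}$ uniformly on the support of $f$. By Lemma \ref{mean}, the concave function $\phi$ of Lemma \ref{laplace} has $\|\phi'(\eta_n^2)\|_{L^2}=o(\sqrt n)$. Its maximizer is at most $s$, and (R4) gives $\phi''\le-cn$ on $[0,1]$. So, with probability tending to one,
\[
0\le\cL(z)-\phi(\eta_n^2)\le C\phi'(\eta_n^2)^2/n\quad\text{for all these }z,
\]
and the right side tends to zero in $L^1$. Proposition \ref{smooth} becomes
\begin{equation}\label{red}
S_n[f]=F_n(B)+c_n+\mathcal R_n+o_{\Pp}(1),\qquad F_n(B)=\int g(z)L_{\eta_n(|z|)}(B-z)\,d^2z .
\end{equation}
The new constants $c_n$ still vanish for angular $f$. Below we always take $\eta=\eta_n(|z|)$. Then $m^\circ$ and $\bar u$ converge in probability to $y=\sqrt{1-|z|^2}$, by \eqref{mde} and \eqref{sol}.

\subsection{Proof of Theorem \ref{main}}

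By Proposition \ref{swap}(a), it suffices to prove the theorem for $Y$, for each fixed small $t$.

Approximate the entries of $\sqrt nA$ in $L^2$, within an error $\epsilon$, by bounded functions of them with the same mean and covariance. To do this, truncate, center, and apply a real linear map close to the identity. Let $\hat A$, $\hat B$ and $\hat Y$ be the resulting matrices, built with the same Gaussians. Their laws form a tame family as $\epsilon\to0$ along a sequence, so \eqref{red} holds for $\hat Y$ with a bound on $\mathcal R_n$ independent of $\epsilon$.

Since $g$ is angular, for any function $h$ we have
\begin{equation}\label{ang}
\int g(z)h(z)\,d^2z=\int g(z)\big(h(z)-h(|z|)\big)\,d^2z .
\end{equation}
Lemma \ref{mean} therefore shows that $\E F_n(B)\to0$ and $\E F_n(\hat B)\to0$. We claim that
\begin{equation}\label{trunc}
\limsup_{n\to\infty}\Var\big(F_n(B)-F_n(\hat B)\big)\le C_s\epsilon^2 .
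\end{equation}

Taylor's formula gives $\Lambda=\Lambda_0+\nabla\Lambda(u_0,\tilde u_0,0)\cdot Z+O(\min(|Z|,|Z|^2))$. By \eqref{basic} and the convergence of $\bar u$, this implies
\[
\Lambda=\Lambda_0+\nabla\Lambda(y,y,0)\cdot Z+o(n^{-1/2})\quad\text{in }L^2 .
\]
The deterministic coefficient is the same for $B$ and $\hat B$. By \eqref{ang} and Lemma \ref{rigid}, $\E\,\Var^\circ\int g\Lambda_0=o(1/n)$, and likewise for $\hat B$.

The resolvent identity gives $\E\|\cG^\circ-\hat\cG^\circ\|_{\HS}^2\le C_sn(\epsilon^2+o(1))$. Computing the second moments of the forms in $Z$, we obtain $\E|Z-\hat Z|^2\le C_s(\epsilon^2+o(1))/n$. Now \eqref{trunc} follows from \eqref{es}.

The atom of $\hat Y$ has all moments. Since $f$ is angular, both integrals $\int f$ and $\int(2|z|^2-1)f$ in \eqref{ces} vanish, so its statistic converges to the normal law in the theorem. By \eqref{red} and \eqref{trunc}, the statistics of $Y$ and $\hat Y$ differ by $o_{\Pp}(1)$ plus a variable whose second moment is asymptotically at most $Cs^c+C_s\epsilon^2$. Let $\epsilon\to0$ and then $s\to0$. $\square$

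\subsection{Proof of Theorem \ref{rad} and Corollary \ref{cor}}

By Proposition \ref{swap}(b), it suffices to consider $Y$ for one fixed $t$. Fix $s$ as well. Then \eqref{red} gives $S_n[f]=F_n(B)+c_n+O_{\Pp}(1)$.

By \eqref{schur} and \eqref{basic}, applied to the minor, $\log T^\circ_{bb}\to\log y$ in $L^2$. The quantities in \eqref{incr} therefore satisfy $\log q_b\to\log y^2$ in $L^2$, uniformly in $b$ and $z$. As in Lemma \ref{rigid}, Efron--Stein and \eqref{lip} give
\[
\E\,\Var^\circ\Big(\Lambda_0-\sum_b\log(1+|x_b|^2y^2)-\sum_b\log(1+|\tilde x_b|^2y^2)\Big)=o(\delta_n).
\]
Also $\E|\Lambda-\Lambda_0|^2\le C/n$. Integrating against $g$ and using \eqref{es},
\begin{equation}\label{hajek}
\Var\Big(F_n(B)-\sum_{a\ne b}\psi_f(B_{ab})\Big)=o(n\delta_n)+O(1).
\end{equation}

Because $\int g=0$, we have $|\psi_f(x)|\le C\min(|x|^2,1)$. Moreover $|\nabla\psi_f(x)|\le C|x|$. The laws $\nu_t$ and $\nu$ agree outside a compact set, so $\sqrt nB_{ab}$ can be coupled with $\xi$ so that their difference is a bounded variable plus an independent Gaussian. It follows that $n\delta_n\le CV_n^2$ and
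\[
n^2\,\E|\psi_f(B_{ab})-\psi_f(\xi/\sqrt n)|^2\le C .
\]
Also $n\,\E\psi_f(B_{ab})=O(1)$ and $\sigma_n\le CV_n$. The sum in \eqref{hajek} thus has variance $\sigma_n^2+o(V_n^2)$. Its terms are independent and bounded, and $V_n\to\infty$, so Lindeberg's theorem proves Theorem \ref{rad}.

For part (i) of the corollary, note that
\[
\Delta_z\log\big(1+|x|^2(1-|z|^2)\big)\le-\frac{4|x|^2}{1+|x|^2}
\]
on the disc. Integrating by parts, $|\psi_f(x)|\ge c\min(|x|^2,1)$, so $\sigma_n$ is comparable to $V_n$.

For part (ii), $V_n^2$ is comparable to $n^{2-\alpha/2}$, and dominated convergence identifies the limit of $n^{\alpha/2-2}\sigma_n^2$. This limit is zero exactly when $\psi_f\equiv0$. Expanding at $x=0$, this means $\int g\,(1-|z|^2)^k\,d^2z=0$ for all $k$, that is, $g$ is angular. The circular average of $f$ is then harmonic and compactly supported, hence zero. Conversely, $\psi_f\equiv0$ for every angular $f$. $\square$

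\end{document}
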